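\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}

\let\lf\lfloor
\let\rf\rfloor
\renewcommand{\d}{{\mathrm d}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bu}{{\boldsymbol u}}

\begin{document}

\title[Simultaneous approximations to $\zeta(2)$ and $\zeta(3)$]{Simultaneous approximations to $\zeta(2)$ and $\zeta(3)$ from one rational function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, with slightly better constants, of the lower bound of Dauguet and Zudilin for linear forms in $1$, $\zeta(2)$ and $\zeta(3)$ whose coefficients satisfy divisibility conditions. The proof uses a single rational function. It needs no hypergeometric transformation, no recurrence and no saddle-point asymptotics, and its numerical part can be checked by hand.
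\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery \cite{Apery} proved the irrationality of $\zeta(2)$ and $\zeta(3)$ by means of two separate sequences of rational approximations. Approximations to both numbers with a common denominator were given by Zudilin in \cite{Zu07}, but they converge too slowly to imply irrationality. Dauguet and Zudilin \cite{DZ} removed this defect by varying the parameters and applying the permutation group method of Rhin and Viola \cite{RV}. Their main result is the following, where $D_m=\operatorname{lcm}(1,2,\dots,m)$.

\begin{theorem}[{\cite[Theorem 1]{DZ}}]\label{th:DZ}
Put $\tau_0=0.899668635\dots$ and $s_0=6.770732145\dots$\,. Fix $\ve,\eta>0$ and let $m$ be large in terms of them. If $(a_0,a_1,a_2)\in\Q^3\setminus\{\mathbf0\}$ satisfies
\begin{equation}\label{eq:div}
D_m^2D_{2m}\,a_0\in\Z,\qquad D_m\,a_1\in\Z,\qquad \frac{D_{2m}}{D_m}\,a_2\in\Z
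\end{equation}
and $|a_0|,|a_1|,|a_2|\le e^{-(\tau_0+\ve)m}$, then $|a_0+a_1\zeta(2)+a_2\zeta(3)|>e^{-(s_0+\eta)m}$.
\end{theorem}

The linear independence of $1$, $\zeta(2)$ and $\zeta(3)$ over $\Q$ was left open in \cite{DZ}. As reported by Lai \cite{Lai}, it has recently been proved by Q.~Tang with Fauzan's determinant method. Theorem~\ref{th:DZ} is of a different nature. After clearing denominators, it bounds certain integer forms of height at most $H$ from below by about $H^{-0.89}$, whereas unrestricted forms can be as small as $H^{-2}$. So no general measure of linear independence implies it. We know of no proof other than the original one.

\medskip
The purpose of this note is to give a simpler proof. We establish

\begin{theorem}\label{th}
Let $m$ be sufficiently large. If $(a_0,a_1,a_2)\in\Q^3\setminus\{\mathbf0\}$ satisfies \eqref{eq:div} and $|a_1|,|a_2|\le e^{-0.89m}$, then
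$$
|a_0+a_1\zeta(2)+a_2\zeta(3)|>e^{-6.76m}.
$$
\end{theorem}

Since $0.89<\tau_0$ and $6.76<s_0$, Theorem~\ref{th} contains Theorem~\ref{th:DZ}.

\medskip
The proof in \cite{DZ} uses two hypergeometric constructions, one for each zeta value, and matches their leading coefficients by Whipple's transformation. It takes their growth from the saddle-point method. A determinant is then shown to be nonzero with the help of a recurrence found by computer, its initial values, and the irrationality of $\zeta(2)$ and $\zeta(3)$.

We keep only the rational function $R(t)$ of their first construction. A Barnes integral, applied to $f$ and to $f'$ for $f=R$, $tR$, $t^2R$, gives linear forms
$$
r_2=q\zeta(2)-p_2\qquad\text{and}\qquad r_3=q\zeta(3)-p_3,
$$
in which $q$ is the same by definition. Three observations do the rest.
\begin{itemize}
\item The denominator of $p_3$ appears to involve primes between $m$ and $2m$. The von Staudt--Clausen theorem shows at once that it does not, so the second construction is unnecessary.
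\item A linear relation between $q$, $p_2$ and $p_3$ that holds for $R$, $tR$ and $t^2R$ holds for every polynomial multiple of $R$, and is therefore trivial. This replaces the recurrence.
\item Only upper bounds for $q$, $r_2$ and $r_3$ are needed. They follow from positivity and from one tangent line to a concave function.
\end{itemize}
Apart from the residue theorem, the only outside results we use are the prime number theorem, Stirling's formula and the von Staudt--Clausen theorem.

Several ingredients are borrowed. The function $R$, with its choice of parameters, and the arithmetic gain from permuting the parameters come from \cite{DZ}. That a single rational function yields both linear forms was noticed in \cite[Section~2]{Zu07}; see also \cite[Section~5]{Zu14}, where an identity between the integrals of the two constructions is conjectured. Lemmas~\ref{lem:I} and~\ref{lem:iv} are variants of lemmas in \cite[Section~2]{Zu14}. The functional whose moments are the Bernoulli numbers was applied to Ap\'ery's theorem by Pr\'evost \cite{Pr}, and it also appears in recent determinant constructions such as \cite{DR}. Reduction modulo differences is a standard tool of symbolic summation. Difference operators are used to prove that a determinant is nonzero, without evaluating it, by Kawashima and Po\"els \cite{KP}.

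\medskip
In \S\,\ref{sec:forms} we construct the linear forms and estimate their denominators and their size. In \S\,\ref{sec:proof} we prove the nonvanishing and deduce Theorem~\ref{th}. In \S\,\ref{sec:exp} we restate the result in terms of the diophantine exponent of \cite{DZ}.

\section{Hypergeometric linear forms}\label{sec:forms}

We write $(t)_k=t(t+1)\dotsb(t+k-1)$, $\Delta f(t)=f(t+1)-f(t)$ and $H_k^{(s)}=\sum_{\nu=1}^k\nu^{-s}$. The Bernoulli numbers are $B_j=B_j(1)$, where $B_j(t)$ is the $j$th Bernoulli polynomial. The letter $p$ without a subscript denotes a prime.

\subsection{A Barnes integral and integer-valued polynomials}

For $f\in\Q(t)$ with all poles in $\{0,-1,-2,\dots\}$, put
$$
I(f)=\frac1{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}\Bigl(\frac\pi{\sin\pi t}\Bigr)^2f(t)\,\d t
=\frac\pi2\int_{-\infty}^{\infty}\frac{f(\frac12+iy)}{\cosh^2\pi y}\,\d y.
$$

\begin{lemma}\label{lem:I}
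We have
\begin{equation}\label{eq:shift}
I(\Delta f)=f'(1).
\end{equation}
Moreover, for integers $j,k\ge0$ and $s\ge1$,
$$
I(t^j)=B_j\qquad\text{and}\qquad I\bigl((t+k)^{-s}\bigr)=s\bigl(\zeta(s+1)-H_k^{(s+1)}\bigr).
$$
\end{lemma}

\begin{proof}
The kernel is $1$-periodic and decays exponentially in vertical strips, so $I(\Delta f)$ is the residue of the integrand of $I(f)$ at $t=1$. The kernel equals $(t-1)^{-2}+O(1)$ there, which gives \eqref{eq:shift}. Taking $f=B_{j+1}(t)/(j+1)$ we get $I(t^j)=B_j$. For $f_k=(t+k)^{-s}$ we get $I(f_k)-I(f_{k+1})=s(k+1)^{-s-1}$, and $I(f_k)\to0$ as $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:iv}
Let $F$ be an integer-valued polynomial of degree at most $e$, and let $k\in\Z$. Then the polynomials
$$
D_e\,\frac{F(t)-F(-k)}{t+k}\qquad\text{and}\qquad D_eF'(t)
$$
are integer-valued. If $\deg F<e$, then $D_eI(F)\in\Z$.
\end{lemma}

\begin{proof}
Write $F(t)=\sum_{j=0}^ec_j\binom{t+k}j$ with $c_j\in\Z$. Then
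$$
\frac{F(t)-F(-k)}{t+k}=\sum_{j=1}^e\frac{c_j}j\binom{t+k-1}{j-1}.
$$
This proves the first claim. Setting $t=-k$ proves the second, as $k$ is arbitrary. If $\deg F<e$, then $F=\Delta S$ with $S=\sum_jc_j\binom{t+k}{j+1}$ integer-valued of degree at most $e$, and $I(F)=S'(1)$ by \eqref{eq:shift}.
\end{proof}

\subsection{Construction of the linear forms}

Let $\cV$ be the $\Q$-vector space of rational functions
\begin{equation}\label{eq:pf}
f(t)=P(t)+\sum_{k\ge0}\frac{c_k}{t+k},
\end{equation}
where $P\in\Q[t]$, $c_k\in\Q$ and the sum is finite. Define linear maps $q,p_2,p_3\colon\cV\to\Q$ by
\begin{gather*}
q(f)=\sum_kc_k,\\
p_2(f)=\sum_kc_kH_k^{(2)}-I(P),\qquad
p_3(f)=\sum_kc_kH_k^{(3)}+\tfrac12I(P').
\end{gather*}
Put $r_2(f)=I(f)$ and $r_3(f)=-\frac12I(f')$. By Lemma~\ref{lem:I},
\begin{equation}\label{eq:forms}
r_s(f)=q(f)\zeta(s)-p_s(f)\qquad\text{for}\; s=2,3.
\end{equation}

For an integer $n\ge1$, let $N(t)=(t-5n)_{5n}\,(t-6n)_{7n}\,(t-7n)_{9n}$ and
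\begin{align}
R(t)&=\frac{N(t)}{(8n)!^2\,(t+3n)_{5n+1}}\nonumber\\
&=\frac1{(8n)!^2}\cdot
\frac{\Gamma(t)\,\Gamma(t+n)\,\Gamma(t+2n)\,\Gamma(t+3n)}
{\Gamma(t-5n)\,\Gamma(t-6n)\,\Gamma(t-7n)\,\Gamma(t+8n+1)}.
\label{eq:R}
\end{align}
Up to a shift of $t$, this is the function of \cite[Construction~1]{DZ}. It belongs to $\cV$ and has degree $16n-1$. Its poles are at $t=-3n,\dots,-8n$. Its zeros are integers in $(-2n,7n]$ of multiplicity at most three, and those at $t=1,\dots,5n$ are triple.

We shall use the partial fraction expansion
\begin{equation}\label{eq:binom}
\frac{k!}{(t)_{k+1}}=\sum_{\nu=0}^k\binom k\nu\frac{(-1)^\nu}{t+\nu}.
\end{equation}

\subsection{Denominators}

The gamma functions in \eqref{eq:R} can be paired in different ways. For a permutation $\bu=(u_0,u_1,u_2,u_3)$ of $(0,1,2,3)$, put $w=8-u_0$ and $\ell_j=4+j+u_j$ for $j=1,2,3$. Then
\begin{equation}\label{eq:pair}
R(t)=\Pi_\bu\cdot\prod_{j=1}^3\frac{(t-(4+j)n)_{\ell_jn}}{(\ell_jn)!}\cdot\frac{(wn)!}{(t+u_0n)_{wn+1}},
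\end{equation}
where
$$
\Pi_\bu=\frac{(\ell_1n)!\,(\ell_2n)!\,(\ell_3n)!}{(wn)!\,(8n)!^2}.
$$
For $\bu=(0,3,2,1)$ we have $\Pi_\bu=1$. In general, if $p^2>10n$ then $\ord_p\Pi_\bu=\varphi_\bu(n/p)$, where
$$
\varphi_\bu(x)=\lf\ell_1x\rf+\lf\ell_2x\rf+\lf\ell_3x\rf-\lf wx\rf-2\lf8x\rf
$$
has period $1$. We need the following values. Each integer part in $\varphi_\bu$ is constant on each listed interval.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|l|c}
\bu&(\ell_1,\ell_2,\ell_3;w)&\hfil x&\varphi_\bu(x)\\ \hline
(3,2,1,0)&(7,7,7;5)&[\frac17,\frac15)\cup[\frac27,\frac13)\cup[\frac37,\frac12)&1\\
(1,0,2,3)&(5,8,10;7)&[\frac15,\frac29)\cup[\frac25,\frac37)&1\\
(0,1,3,2)&(6,9,9;8)&[\frac59,\frac58)\cup[\frac23,\frac34)&1\\
(0,1,3,2)&(6,9,9;8)&[\frac29,\frac14)\cup[\frac13,\frac38)&2
\end{array}
$$
Let $\varphi$ be the $1$-periodic function that takes these values on these nine disjoint intervals and vanishes on the rest of $[0,1)$. Put
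$$
\Phi_n=\prod_{n/2<p\le7n}p^{\varphi(n/p)}.
$$
If $n\ge40$, then $p>n/2$ implies $p^2>10n$. Hence
\begin{equation}\label{eq:witness}
\text{for every prime $p$ there is $\bu$ with }\ord_p\Pi_\bu=\ord_p\Phi_n.
\end{equation}
By the prime number theorem, the primes with $n/p\in[a,b)$ have product $e^{(1/a-1/b)n+o(n)}$. Summing over the nine intervals and over their translates by $1$, we obtain
\begin{equation}\label{eq:Phi}
\lim_{n\to\infty}\frac{\log\Phi_n}n=\int_0^2\varphi(x)\,\frac{\d x}{x^2}=\frac{83}{15}+0.27007\hdots=5.8034\dotsc.
\end{equation}

Small primes are absorbed by the factor
$$
\delta_m=2\prod_{p\le\sqrt{3m}}p^{3\lf\log_p3m\rf}\le2\,(3m)^{3\sqrt{3m}}=e^{o(m)}.
$$

\begin{proposition}\label{prop:arith}
Let $n\ge40$, $m>8n$ and $f\in\{R,tR,t^2R\}$. Then
$$
\frac{\delta_m}{\Phi_n}\,q(f),\qquad
\frac{\delta_m}{\Phi_n}\,D_mD_{2m}\,p_2(f),\qquad
\frac{\delta_m}{\Phi_n}\,D_m^3\,p_3(f)
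$$
are integers.
\end{proposition}

\begin{proof}
We show that the three numbers are $p$-integral for each prime~$p$.

\emph{Let $p\le m$.} Choose $\bu$ as in \eqref{eq:witness} and put $d=D_{3m}$. By \eqref{eq:pair} and \eqref{eq:binom}, $f/\Pi_\bu$ is a $\Z$-linear combination of functions
$$
\frac{F(t)}{t+k}=P_k(t)+\frac{F(-k)}{t+k},\qquad0\le k\le8n,
$$
where $F$ is an integer-valued polynomial of degree at most $24n+2<3m$. By Lemma~\ref{lem:iv}, $dP_k$ and $d^2P_k'$ are integer-valued, and so $d^2I(P_k)$ and $d^3I(P_k')$ are integers. Also $d^sH_k^{(s)}\in\Z$. Therefore
$$
q(f),\ d^2p_2(f),\ 2d^3p_3(f)\in\Pi_\bu\Z.
$$
If $p>\sqrt{3m}$, then $\ord_pd=1=\ord_pD_m$. Otherwise $\ord_p(2d^3)=\ord_p\delta_m$. In both cases the claim follows.

\emph{Let $p>m$.} Then $(8n)!$ and $\Phi_n$ are prime to $p$, and the poles of $f$ are distinct modulo $p$. Since $(8n)!^2f$ is a quotient of monic polynomials in $\Z[t]$, the $c_k$ and the coefficients of $P$ in \eqref{eq:pf} are $p$-integral. So are the $H_k^{(s)}$ for $k\le8n$. As $\deg P\le16n+1<2m$, it remains to examine
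$$
I(t^j)=B_j\qquad\text{and}\qquad I\bigl((t^j)'\bigr)=jB_{j-1}\qquad\text{for}\; 1\le j<2m.
$$
The von Staudt--Clausen theorem \cite[Theorem~118]{HW} implies that, for odd $p$, the number $pB_j$ is always $p$-integral, and $B_j$ is $p$-integral unless $j$ is a positive multiple of $p-1$. For $j<2m$ the exception can occur only if $p\le2m$. Thus $D_{2m}B_j$ is $p$-integral. Next, $j-1<2(p-1)$, so $B_{j-1}$ is $p$-integral unless $j=p$. In that case the factor $j$ cancels the $p$ in the denominator. Thus $jB_{j-1}$ is always $p$-integral.
\end{proof}

\subsection{Growth}

\begin{proposition}\label{prop:growth}
For all large $n$ and $f\in\{R,tR,t^2R\}$,
$$
|q(f)|\le e^{27.876n}\qquad\text{and}\qquad|r_2(f)|,\,|r_3(f)|\le e^{-19.084n}.
$$
\end{proposition}

\begin{proof}
Let $f=t^jR$. The substitution $t=-3n-z$ turns $t^jN(t)$ into $\pm W(z)$, where $W$ is a product of factors $z+a$ with $a>0$. Since
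$$
(z+a)\binom z\nu=(\nu+1)\binom z{\nu+1}+(\nu+a)\binom z\nu,
$$
all the coefficients in the expansion $W(z)=\sum_\nu\Delta^\nu W(0)\binom z\nu$ are nonnegative. In particular, $0\le\Delta^{5n}W(0)\binom{6n}{5n}\le W(6n)$. Summing the residues of $f$ by means of \eqref{eq:binom}, we get
$$
|q(f)|=\frac{\Delta^{5n}W(0)}{(5n)!\,(8n)!^2}\le\frac{n!\,W(6n)}{(6n)!\,(8n)!^2}
=(9n)^j\,\frac{n!\,(14n)!\,(15n)!\,(16n)!}{(6n)!\,(7n)!\,(8n)!^3\,(9n)!}.
$$
By Stirling's formula the right-hand side is $n^{O(1)}(5^{15}7^7/3^9)^n$. The first bound follows, because $\log(5^{15}7^7/3^9)=27.8754\dots$\,.

Both $f'$ and $f''$ vanish at $t=1,\dots,3n$. By \eqref{eq:shift}, we may therefore move the path of integration in $I(f)$ and $I(f')$ to $\Re t=3n+\frac12$. Integrate $I(f')$ by parts. The function $\cosh^{-2}\pi y$ and its derivative are $O(e^{-2\pi|y|})$, and $|f(\bar t)|=|f(t)|$, so
\begin{equation}\label{eq:int}
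|r_2(f)|,\,|r_3(f)|\ll n^3\int_0^\infty(4+y)^2\,\bigl|R(3n+\tfrac12+iny)\bigr|\,e^{-2\pi ny}\,\d y.
\end{equation}
Put $M_a=\prod_{k=1}^{an}|k-\frac12+iny|$. Collecting the linear factors of $R$, and dropping from the denominator one factor of modulus greater than $1$, we find
$$
\bigl|R(3n+\tfrac12+iny)\bigr|\le\frac{M_2M_3^2M_4^2M_5M_6}{(8n)!^2\,M_{11}}=\frac1{(8n)!^2}\prod_aM_a^{e_a}.
$$
Here $a$ runs over $2,3,4,5,6,11$, and $\sum_aae_a=16$.

For $k-1<v<k$, the numbers $\log|k-\frac12+iny|$ and $\log|v+iny|$ differ by at most $|\log((k-\frac12)/v)|$, whose integral over this interval is $O(1/k)$. Hence, uniformly in $y>0$,
\begin{align*}
\log M_a&=\int_0^{an}\log|v+iny|\,\d v+O(\log n)\\
&=an(\log n-1)+n\Bigl(\frac a2\log(a^2+y^2)+y\arctan\frac ay\Bigr)+O(\log n).
\end{align*}
Together with Stirling's formula for $(8n)!$, this gives
\begin{equation}\label{eq:h}
\bigl|R(3n+\tfrac12+iny)\bigr|\,e^{-2\pi ny}\le n^{O(1)}e^{(h(y)-16\log8)n},
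\end{equation}
where $h(y)=c(y)+y\,b(y)$ and
$$
c(y)=\sum_a\frac{ae_a}2\log(a^2+y^2),\qquad b(y)=\sum_ae_a\arctan\frac ay-2\pi.
$$
Differentiation gives $h'=b$ and $h''=-\sum_aae_a/(a^2+y^2)$. The latter is negative, since $5/(25+y^2)+6/(36+y^2)>11/(121+y^2)$. So $h$ lies below its tangent at any $y_0>0$, that is,
$$
h(y)\le c(y_0)+y\,b(y_0)\qquad\text{for all}\; y>0.
$$
For $y_0=1.81$ we have the rounded values
{\small
$$
\begin{array}{c|cccccc}
a&2&3&4&5&6&11\\ \hline
e_a&1&2&2&1&1&-1\\
\log(a^2+y_0^2)&1.984595&2.507654&2.958866&3.342017&3.670616&4.822506\\
\arctan(a/y_0)&0.8352&1.0279&1.1459&1.2235&1.2778&1.4077
\end{array}
$$}%
Thus $c(y_0)-16\log8=-19.0849\dots$ and $b(y_0)<-0.006$. Inserting \eqref{eq:h} into \eqref{eq:int} yields the second bound.
\end{proof}

\section{Simultaneous diophantine properties of $\zeta(2)$ and $\zeta(3)$}\label{sec:proof}

For $(a_0,a_1,a_2)\in\Q^3$, consider the linear map
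$$
L(f)=a_0q(f)+a_1p_2(f)+a_2p_3(f),\qquad f\in\cV.
$$

\begin{proposition}\label{prop:nonzero}
Let $n\ge1$. If $L(R)=L(tR)=L(t^2R)=0$, then $a_0=a_1=a_2=0$.
\end{proposition}

\begin{proof}
If $S\in\cV$, then $\Delta S\in\cV$ and $q(\Delta S)=0$. Hence \eqref{eq:shift} and \eqref{eq:forms} give
\begin{equation}\label{eq:L}
L(\Delta S)=-a_1S'(1)+\tfrac12a_2S''(1).
\end{equation}

We first show that $L$ vanishes on $R\cdot\Q[t]$. By \eqref{eq:R}, we have $C(t+1)R(t+1)=A(t)R(t)$ with
\begin{align*}
A(t)&=t(t+n)(t+2n)(t+3n),\\
C(t)&=(t-5n-1)(t-6n-1)(t-7n-1)(t+8n).
\end{align*}
For $j\ge0$, the function $S=t^jCR$ has a triple zero at $t=1$, and
$$
\Delta S=RQ_j,\qquad\text{where}\quad Q_j=(t+1)^jA-t^jC=(16n+j+3)\,t^{j+3}+\dotsb.
$$
So $L(RQ_j)=0$ by \eqref{eq:L}. As $Q_j$ has degree exactly $j+3$, the polynomials $1,t,t^2,Q_0,Q_1,\dots$ form a basis of $\Q[t]$. This proves the claim.

In particular, $L$ vanishes on every polynomial divisible by $N$. For $e\in\{1,2\}$, the Chinese remainder theorem provides $S\in\Q[t]$ with
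$$
S(t)\equiv(t-k)^e\pmod{(t-k)^3}\qquad\text{for}\; k=-2n,\dots,7n+1.
$$
Then $\Delta S$ vanishes to order at least three at $t=-2n,\dots,7n$, so $N$ divides $\Delta S$ and $L(\Delta S)=0$. By \eqref{eq:L}, the choice $e=1$ gives $a_1=0$ and the choice $e=2$ gives $a_2=0$. Finally, $N(t)/(t+8n)$ lies in $R\cdot\Q[t]$ and has a single pole, so $q$ does not vanish on it. Therefore $a_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th}}]
Take $n=\lf(m-1)/8\rf$, so that $8n<m\le8n+8$, and put $K=\delta_m\Phi_n^{-1}D_m^2D_{2m}$. By the prime number theorem and \eqref{eq:Phi},
$$
K=e^{(32-5.8034\dots)n+o(n)}\le e^{26.2n}
$$
for large $m$. By Proposition~\ref{prop:nonzero}, there is $f\in\{R,tR,t^2R\}$ with $L(f)\ne0$. Proposition~\ref{prop:arith} and \eqref{eq:div} show that
$$
KL(f)=\frac{\delta_m}{\Phi_n}\Bigl(D_m^2D_{2m}a_0\cdot q(f)+D_ma_1\cdot D_mD_{2m}\,p_2(f)+\frac{D_{2m}}{D_m}a_2\cdot D_m^3\,p_3(f)\Bigr)
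$$
is an integer. Hence $K|L(f)|\ge1$.

Write $\Lambda=a_0+a_1\zeta(2)+a_2\zeta(3)$. By \eqref{eq:forms},
$$
L(f)=q(f)\Lambda-a_1r_2(f)-a_2r_3(f).
$$
Suppose that $|\Lambda|\le e^{-6.76m}\le e^{-54.08n}$. Since $|a_1|,|a_2|\le e^{-7.12n}$, Proposition~\ref{prop:growth} gives
$$
1\le K|L(f)|\le e^{26.2n}\bigl(e^{(27.876-54.08)n}+2e^{-(7.12+19.084)n}\bigr)=3e^{-0.004n}.
$$
This is false for large $m$.
\end{proof}

\section{The diophantine exponent}\label{sec:exp}

In terms of the exponent $s_\tau$ of \cite[Definition~1]{DZ}, Theorem~\ref{th} implies
$$
s_{0.89}\bigl(\zeta(2),\zeta(3)\bigr)\le6.76.
$$
As $0.89<1$, it also contains the irrationality of $\zeta(2)$ and of $\zeta(3)$, neither of which was used in the proof.

\begin{remark}
The table defining $\varphi$ was kept short on purpose. The proof of Proposition~\ref{prop:arith} works equally well for
$$
\Phi_n=\prod_{\sqrt{10n}<p\le8n}p^{\max_\bu\varphi_\bu(n/p)},
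$$
where the maximum is over all $24$ permutations. According to the computation in \cite[Construction~1]{DZ}, this product is $e^{(6.6126\dots)n+o(n)}$. With that value, the constants $0.89$ and $6.76$ in Theorem~\ref{th} improve to $0.79$ and $6.66$. This larger factor was not available in \cite{DZ} for the form in $1$ and $\zeta(3)$, which came from the second construction.
\end{remark}

\end{document}
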